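# Anomalous and dimensional scaling of anisotropic sectors: exact results for a sheared Kraichnan flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anisotropic fluctuations of a passive scalar carried by a three-dimensional Kraichnan flow with a uniform mean shear. For Kolmogorov scaling of the flow, the dimensional exponent of order $p$ in the $j$-th sector of the rotation group is $(p+j)/3$. We prove, without perturbation theory or closure, that this value is an upper bound for all even $p$ and $j$, and that the true exponents of the increment correlations are $\tau(p)+j/3$ for all even $j\ge p+2$. The dimensional slope is therefore exact. The intercept comes from a zero mode of the unsheared problem and is at most of order $\ln p$, so at high orders every sector is anomalous. The dimensional values are exact at second order, and at all orders once the phases are randomized. Corresponding results hold for every velocity exponent $1<\xi<2$.

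---

Small-scale anisotropy in turbulence is measured by projecting correlation functions on the irreducible representations of the rotation group [1,2]. Each order $p$ and angular momentum $j$ then has its own exponent $\zeta^j(p)$. One would like to know how these exponents grow with $j$, and whether they are set by the inertial dynamics or by the large scales.

Biferale, Daumont, Lanotte and Toschi [3] extended Lumley's estimate [4] to all orders by balancing inertial terms against a large-scale shear, and obtained $\zeta_d^j(p)=(p+j)/3$. Their Navier–Stokes simulations gave different values. The dimensional ones reappeared when the Fourier phases were randomized, except at $p=2$, where randomization changed almost nothing. Later simulations confirmed the anomaly and revised some of the measured values [5]. Theoretical predictions rest on dimensional arguments or closures [6].

More is known for Kraichnan's passive scalar [7], where anomalous scaling is due to zero modes [8]. The second-order zero modes are known in every sector [9]. At higher orders, anisotropic exponents have been obtained perturbatively [10] or numerically [2]. The model with a mean shear has been studied at second order [11]. Rigorous work includes bounds on correlation functions [12] and, for time-independent flows with a small Hurst exponent, a recent proof of isotropic anomalous scaling [13].

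To our knowledge, no law for the dependence on $j$ has been proved at $p>2$. There are two obstacles. Anisotropic projections have no sign, so a balance of terms may fail by cancellation. Also, the zero modes of high angular momentum are unknown and might dominate the terms induced by the shear.

This Letter removes both obstacles for the sheared Kraichnan model, in which the balance proposed in [3] appears in closed equations. We first define the model and state the results. We then derive the dimensional exponents at second order, prove the law for all orders, and show that its intercept is anomalous. Finally we treat phase randomization.

The scalar obeys, in $\mathbb R^3$,
$$\partial_t\theta+(\mathbf v+\mathcal S\mathbf x)\cdot\nabla\theta=\kappa\Delta\theta ,\tag{1}$$
where $\mathcal S$ is a constant traceless matrix with nonzero symmetric part. The velocity $\mathbf v$ is Gaussian, centred, incompressible and white in time, and we use the frame in which $\mathbf v(0)=0$. Its increments have covariance $2d_{\alpha\beta}(\mathbf r)\delta(t-t')$, with
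$$d_{\alpha\beta}(\mathbf r)=r^\xi\Big[\big(1+\tfrac\xi2\big)\delta_{\alpha\beta}-\tfrac\xi2\,\hat r_\alpha\hat r_\beta\Big],\qquad 1<\xi<2 .\tag{2}$$
We put $\gamma=2-\xi<1$. The turnover time at scale $R$ is $R^\gamma$, so Kolmogorov scaling is $\xi=4/3$. The dimensional prediction is
$$\zeta_d^j(p)=(p+j)\gamma/2 .$$

A steady state is maintained by renewal: at the times of a Poisson process of rate $\mu>0$, $\theta$ is replaced by an independent copy of a large-scale field $\vartheta$. This is any homogeneous, non-constant random field that is uniformly bounded together with each of its derivatives. It need not be isotropic.

The steady correlation $C=\langle\theta(\mathbf x_1)\cdots\theta(\mathbf x_p)\rangle$ is translation invariant and satisfies the Hopf equation [7]
$$\Big(M+\kappa\sum_a\Delta_a\Big)C=LC+\mu\,(C-C^{\rm in}).\tag{3}$$
Here $C^{\rm in}$ is the correlation of $\vartheta$, and
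$$M=-\sum_{a<b}d_{\alpha\beta}(\mathbf x_a-\mathbf x_b)\,\partial_{a\alpha}\partial_{b\beta},\qquad L_B=\sum_a(B\mathbf x_a)\cdot\nabla_a,\qquad L=L_{\mathcal S}.$$
On a function of a single separation,
$$M\,r^aY_{lm}=-D(a,l)\,r^{a-\gamma}Y_{lm},\qquad D(a,l)=\big(1+\tfrac\xi2\big)l(l+1)-a(a+1+\xi).\tag{4}$$
In particular $Mr^\gamma=3\gamma$ and $Mr^{-1}<0$. We use standard maximum principles and interior elliptic estimates [14] throughout.

To pass to $\kappa=0$, consider the two-point function. Comparison with $r^\gamma$ bounds its oscillation in a small ball $B_r$ by its oscillation on $\partial B_r$, plus $O(r^\gamma)$. Harnack's inequality on annuli then gives
$$\operatorname{osc}_{B_r}C\le c\operatorname{osc}_{B_{2r}}C+O(r^\gamma),\qquad c<1,$$
uniformly in $\kappa$. Since $\theta$ is bounded, the Cauchy–Schwarz inequality makes the correlations of each order equicontinuous. They therefore converge along a sequence $\kappa\to0$. Everything below holds for any such limit.

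For even $p$ we study the increment correlation
$$F(X)=\Big\langle\prod_{i=1}^p\big[\theta(\mathbf x_i)-\theta(\mathbf x_{p+i})\big]\Big\rangle .$$
The configuration $X$ consists of $2p$ points modulo translations. It has $N=p(2p-1)$ distances $r_{ab}$, the largest of which we call $|X|$. When all the increments coincide, $F$ is the structure function $S_p(\mathbf r)$. On the connected set $\Omega$ of configurations with distinct points,
$$MF=LF+\mu\,(F-F^{\rm in}).\tag{5}$$

Let $\Pi_l$ project on angular momentum $l$ under simultaneous rotation of all points, and let $\Pi_{\ge j}=1-\sum_{l<j}\Pi_l$. These projections commute with $M$, while $L$ changes $l$ by at most two. We define
$$\|f\|(X)=\Big(\int_{SO(3)}|f(gX)|^2dg\Big)^{1/2},\qquad 
\zeta^j(p)=\liminf_{R\to0}\frac{\ln\sup_{|X|\le R}\|\Pi_{\ge j}F\|(X)}{\ln R}.\tag{6}$$
Thus $\zeta^j(p)$ is the exponent of what remains when the sectors below $j$ are removed. This definition assumes neither pure power laws nor a hierarchy of sectors.

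The value $\zeta^0(p)$ is the usual isotropic exponent. Indeed, Hölder's inequality bounds $|F(X)|$ by $\sup_{r\le|X|}S_p$. Since $S_p^{1/p}$ is subadditive, this supremum is at most a constant times the mean of $S_p$ over the ball of radius $2|X|$.

**Results.** *Let $p\ge2$ and $j\ge0$ be even.*

**(A)** *One has $\zeta^{j+2}(p)\le\zeta^j(p)+\gamma$, and*
$$\zeta^j(p)\le\zeta^0(p)+j\gamma/2\le\zeta_d^j(p).$$

**(B)** *There is an explicit $j_*$, depending only on $p$ and $\xi$, and a number $\tau(p)\le\zeta^0(p)$, such that*
$$\zeta^j(p)=\tau(p)+j\gamma/2\qquad\text{for all } j\ge j_* .$$
*For $\xi=4/3$ one has $j_*\le p+2$. If $(p+2)\gamma\le1$, then $j_*=0$ and $\tau(p)=\zeta^0(p)$.*

**(C)** *Every $\zeta^j(p)$ has the form $\lambda+(j-k)\gamma/2$, where $k\le\min(j,j_*)$ is even and $\lambda$ is the degree of a zero mode of $M$. By this we mean that some $Z=\Pi_{\ge k}Z\neq0$ satisfies $MZ=0$ and $\|Z\|\le|X|^\lambda$ throughout $\Omega$. Moreover, with $K$ depending only on $\xi$,*
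$$\zeta^j(p)\le K\ln p+j\gamma/2 .$$

**(D)** *At second order $\zeta^j(2)=\zeta^j_d(2)$. The exponents of the phase-randomized field equal $\zeta_d^j(p)$ for all $p$ and $j$.*

For an axisymmetric strain and isotropic $\vartheta$, only even sectors occur, so (B) gives the exponent of each individual sector $j\ge j_*$.

We begin with the dimensional balance at second order, which makes Lumley's expansion in the shear exact. The even function $u=S_2$ is continuous, vanishes at the origin, and satisfies
$$Mu=Lu+\mu u+\varepsilon-\mu S_2^{\rm in},\qquad \varepsilon=2\mu\big(\langle\vartheta^2\rangle-\langle\theta^2\rangle\big).\tag{7}$$

The constant $\varepsilon$ is positive. Otherwise $(M-L-\mu)u\le0$, and $u\not\equiv0$ because $S_2^{\rm in}$ is not constant. Then $u>0$ away from the origin. In a small ball, $1+K'r^\gamma$ is a subsolution for large $K'$, and $1/r$ is a supersolution. Hence $u+\epsilon/r\ge c(1+K'r^\gamma)$ for some $c>0$ and all $\epsilon>0$, which contradicts $u(0)=0$.

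We need one estimate. If $f=\Pi_{\ge j}f$ is bounded, $j\ge2$ and $0<a\le j$, then as $r\to0$
$$Mf=O(r^{a-\gamma})\quad\Longrightarrow\quad |f|+r|\nabla f|=O(r^a).\tag{8}$$
To see this, let $h=\|f\|$. Where $h>0$,
$$Mh\ge\big(1+\tfrac\xi2\big)j(j+1)r^{-\gamma}h-O(r^{a-\gamma}).$$
Since $D(a,j)>0$, comparison with $K'r^a+\epsilon/r$ gives $h=O(r^a)$. Interior estimates on annuli then give (8). For radial $f$ vanishing at the origin, (8) holds for all $a>0$, by integration of $Mf=r^{-2}(r^{2+\xi}f')'$.

Let $\sigma=\hat{\mathbf r}\cdot\mathcal S\hat{\mathbf r}$, $a_j=(2+j)\gamma/2$ and $U_j=A_j\,r^{a_j}\,\Pi_j\sigma^{j/2}$. Writing $U_j$ as $r^{a_j-j}$ times a harmonic polynomial gives
$$\Pi_{j+2}LU_j=(a_j-j)A_j\,r^{a_j}\,\Pi_{j+2}\sigma^{j/2+1}.$$
Thus $MU_0=\varepsilon$ and $MU_{j+2}=\Pi_{j+2}LU_j$, provided that
$$A_0=\frac{\varepsilon}{3\gamma},\qquad A_{j+2}=\frac{j-a_j}{D(a_{j+2},j+2)}\,A_j .\tag{9}$$
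We claim that, with $\delta=\min(\gamma,1-\gamma)$ and the corresponding bound on the gradient,
$$\Pi_{\ge j}S_2=U_j+O(r^{a_j+\delta}).\tag{10}$$
Interior estimates show that $Lu$ is bounded near the origin. So (7) and (8) give $u=O(r^\gamma)$, and then $u-U_0=O(r^{2\gamma})$. Suppose (10) holds for $j$. Taylor expansion gives $\Pi_{\ge j+2}S_2^{\rm in}=O(r^{j+2})$, and therefore
$$M(\Pi_{\ge j+2}u-U_{j+2})=O(r^{a_j+\delta}).$$
Since $a_{j+2}+\delta\le j+2$, estimate (8) completes the induction.

No $U_j$ vanishes. We have $a_0>0$ and $a_j<j$ for $j\ge2$, so $A_j\ne0$. Also $\Pi_j\sigma^{j/2}\ne0$, because the irreducible polynomial $r^2$ does not divide $\mathbf r\cdot\mathcal S\mathbf r$. At $p=2$, $F$ is a combination of four values of $S_2$, so the first part of (D) follows. From $S_p\ge S_2^{p/2}$ we also get
$$\zeta^0(p)\le p\gamma/2 .\tag{11}$$
Cancellations are a real possibility: at $\xi=1$, formula (9) would give $A_4=0$.

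At higher orders the equations cannot be solved explicitly, and we proceed in four steps.

*Step 1: zero modes of high angular momentum have high degree.* Put $s=(3+\xi)/2$ and $\nu=\gamma/2$. The Fourier form of (2) gives
$$\mathcal D(f):=\tfrac12Mf^2-fMf=c_\xi\!\int\!\frac{d^3q}{(2\pi)^3}\,q^{-2s}\Big|\hat{\mathbf q}\times\sum_ae^{i\mathbf q\cdot\mathbf x_a}\nabla_af\Big|^2,$$
with $c_\xi=\xi\,4^{s-1}\pi^{3/2}\,\Gamma(s+1)/\Gamma(\nu)$. This form is positive definite on $\Omega$, so $M$ is elliptic there, with analytic coefficients. For a divergence-free field $\mathbf b$, the Cauchy–Schwarz inequality gives
$$\Big|\sum_a\mathbf b(\mathbf x_a)\cdot\nabla_af\Big|^2\le\|\mathbf b\|_H^2\,\mathcal D(f),\qquad \|\mathbf b\|_H^2=\frac1{c_\xi}\int\!\frac{d^3q}{(2\pi)^3}\,q^{2s}|\hat{\mathbf b}|^2 .\tag{12}$$
Taking for $\mathbf b$ a divergence-free cutoff of $\mathcal S\mathbf x$ at scale $|X|$, we get
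$$|Lf|^2\le\mathrm{const}\,|X|^\gamma\,\mathcal D(f).\tag{13}$$

For rotations we keep track of the constant. Take $\mathbf b=\phi(r)\,\mathbf e\times\mathbf x$, with $\mathbf e$ a unit vector and
$$\phi(r)=c_0\,r^{-3/2}\int_0^\infty J_{3/2}(qr)J_\nu(q)\,q^{-s}dq,\qquad c_0=\frac{2^s\,\Gamma(5/2)}{\Gamma(\nu)} .$$
Since $s+\nu=5/2$, the hypergeometric factor in the Weber–Schafheitlin integral [15] equals one, and $\phi=1$ for $r\le1$. Plancherel's formula for the Hankel transform and $\int_0^\infty J_\nu^2\,dq/q=1/(2\nu)$ give
$$\|\mathbf b\|_H^2=\frac{4\pi c_0^2}{3\nu c_\xi}=\frac{3\sqrt\pi}{\xi\,\Gamma(\nu+1)\Gamma(s+1)} .$$
The fields belonging to three orthogonal axes are orthogonal in $H$. Rescaling to a ball of radius $\rho$ multiplies the squared norm by $\rho^\gamma$. By Jung's theorem, $X$ lies in a ball of radius $\sqrt{3/8}\,|X|$. If $\mathcal J_\alpha$ are the real generators of rotations, Bessel's inequality therefore yields
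$$\mathcal D(f)\ge\omega|X|^{-\gamma}\sum_\alpha(\mathcal J_\alpha f)^2,\qquad 
\omega=\Big(\frac83\Big)^{\gamma/2}\frac{\xi\,\Gamma(2-\frac\xi2)\,\Gamma(\frac{5+\xi}2)}{3\sqrt\pi}.\tag{14}$$

Let $Z=\Pi_{\ge k}Z\neq0$ satisfy $MZ=0$ on $\Omega$ and $\|Z\|=O(1+|X|^\lambda)$, with $\lambda\ge\gamma$. We claim that
$$\omega\,k(k+1)\le\lambda(\lambda+1+\xi)\,N^{\gamma/\lambda}.\tag{15}$$

The argument is a form of Kato's inequality. Let $h=\|Z\|$, and let $\mathcal D'\ge0$ be the difference between the two sides of (14). Since $h$ is rotation invariant, Cauchy–Schwarz gives $\mathcal D(h)=\mathcal D'(h)\le\int\mathcal D'(Z)(gX)\,dg$. Hence, where $h>0$,
$$hMh=\int\mathcal D(Z)(gX)\,dg-\mathcal D(h)\ge\omega\,k(k+1)|X|^{-\gamma}h^2 .$$
Suppose (15) fails, and increase $\lambda$ slightly so that it still fails. For $V=\sum r_{ab}^\lambda$, Eq. (4) and Hölder's inequality give
$$MV\le\lambda(\lambda+1+\xi)N^{\gamma/\lambda}\,V^{1-\gamma/\lambda}\le\omega\,k(k+1)|X|^{-\gamma}V .$$
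The function $h-\epsilon\big(V+\sum r_{ab}^{-1}\big)$ tends to $-\infty$ at infinity and at coincident points. It has no positive maximum, because $M$ applied to it would be strictly positive there. Letting $\epsilon\to0$ gives $h=0$, a contradiction.

We define $j_*$ as the largest even $k\ge0$ for which (15) holds with $\lambda=\zeta^k_d(p)$. It is finite because $\omega>1/4>\gamma^2/4$. With this choice of $\lambda$, the right side of (15) divided by $k(k+1)$ decreases with $k$.

For $\xi=4/3$ we have $\omega>0.728$, and at $k=p+4$ this ratio is
$$\frac{(2p+4)(2p+11)}{9(p+4)(p+5)}\,N^{1/(p+2)} .$$
It is below $0.63$ for $p=2,4,6$, and below $\frac49\,120^{1/10}<0.72$ for $p\ge8$. So $j_*\le p+2$.

If $(p+2)\gamma\le1$, then $\xi\ge7/4$ and $6\omega>5.39$. At $k=2$ we have $\lambda\le1/2$, and the right side of (15) is at most $\frac74\,28^{1/3}<5.32$. So $j_*=0$.

*Step 2: the shear feeds the next sector, unless it acts on a polynomial.* Let $Z=\Pi_lZ$ be analytic on $\Omega$. Suppose that $(\partial^\alpha Z)(\rho X)=O(\rho^{\lambda-|\alpha|})$ as $\rho\to\infty$, for every $X\in\Omega$ and every multi-index $\alpha$. We claim that
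$$\Pi_{l+2}LZ=0\quad\Longrightarrow\quad Z\text{ is a polynomial of degree at most }\lambda .\tag{16}$$

The rotations of $Z$ span a finite-dimensional complex space $\mathcal V\simeq V_l\otimes\mathbb C^m$, where $V_l$ is the representation of angular momentum $l$. We can write $Z=\sum_{i=1}^me_i\otimes f_i$, with the $e_i$ independent and the $f_i$ a basis of $\mathbb C^m$. Operators $L_B$ with antisymmetric $B$ preserve $\mathcal V$.

For symmetric traceless $E$, the map $E\otimes z\mapsto\Pi_{l+2}L_Ez$ commutes with rotations, so it factors through $V_{l+2}\otimes\mathbb C^m$. Its kernel there has the form $V_{l+2}\otimes W$. Realize $V_l$ as the binary forms of degree $2l$. The projection $V_2\otimes V_l\to V_{l+2}$ is then multiplication of forms. For $E=\mathcal S+\mathcal S^T\ne0$ the products $Ee_i$ are independent, and by hypothesis $\sum_iEe_i\otimes f_i$ is in the kernel. Thus $W=\mathbb C^m$, which means that $\Pi_{l+2}L_E\mathcal V=0$ for *every* $E$.

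Take $E_0=\mathbf n\mathbf n^T$ with $\mathbf n=(1,i,0)$. The operator $L_{E_0}$ sends highest-weight vectors of $\mathcal V$ to highest-weight vectors of angular momentum $l+2$, so it annihilates them. Since $\operatorname{ad}E_0$ is nilpotent, the functions annihilated by some power of $L_{E_0}$ form an $sl(3,\mathbb C)$-module. This module therefore contains the whole module $\mathcal M$ generated by $\mathcal V$.

The same holds for every rotated copy of $E_0$. Choose five such copies $E_1,\dots,E_5$ spanning the symmetric traceless matrices. By the Poincaré–Birkhoff–Witt theorem, $\mathcal M$ is spanned by the spaces $L_{E_1}^{n_1}\cdots L_{E_5}^{n_5}\mathcal V$. Each of the five operators is locally nilpotent on $\mathcal M$, so $\mathcal M$ is finite-dimensional.

In particular, $Q(L_{\operatorname{diag}(2,-1,-1)})Z=0$ for some nonzero polynomial $Q$. Write $X=(X_1,X_\perp)$, where $X_1$ lists the first coordinates of the points, assumed distinct. Differentiating $Z(e^{2t}X_1,e^{-t}X_\perp)$ at $X_\perp=0$ shows that
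$$e^{-|\alpha|t}(\partial_\perp^\alpha Z)(e^{2t}X_1,0)=O\big(e^{(2\lambda-3|\alpha|)t}\big)$$
is annihilated by $Q(d/dt)$. A nonzero solution of this fixed equation cannot decay arbitrarily fast. So all transverse derivatives above a fixed order vanish at $X_\perp=0$, and by analyticity throughout $\Omega$. The same argument applies to the other axes. Hence $Z$ is a polynomial, and its growth bounds its degree. This proves (16).

*Step 3: the dimensional balance holds exactly in a small-scale limit.* Fix an even $J\ge0$. For even $j<J$ put $P_j=\Pi_j+\Pi_{j+1}$, and put $P_J=\Pi_{\ge J}$. Then $P_jLP_i=0$ unless $|i-j|\le2$. Define
$$m(R)=\max_{j\le J}R^{-j\gamma/2}\sup_{|X|\le R}\|P_jF\|,$$
$$\tau_J=\liminf_{R\to0}\frac{\ln m(R)}{\ln R}=\min_{j\le J}\big[\zeta^j(p)-j\gamma/2\big],\tag{17}$$
where $j$ runs over even values. The last equality follows from the orthogonality of the $P_j$. Since $F$ is bounded and (11) holds, $-J\gamma/2\le\tau_J\le p\gamma/2$.

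There are scales $R_n\to0$, known as Pólya peaks [16], such that
$$m(R_n)=R_n^{\tau_J+o(1)},\qquad\limsup_n\frac{m(\rho R_n)}{m(R_n)}\le\rho^{\tau_J}\quad\text{for all }\rho>0 .\tag{18}$$
To find them, put $f(t)=\ln m(e^{-t})+\tau_Jt$, so that $\limsup f(t)/t=0$. Let $t_0\to\infty$ with $f(t_0)/t_0\to0$, and let $t_1$ maximize $f(t)-\epsilon|t-t_0|$ over $t\ge0$. From $\epsilon|t_1-t_0|\le f(t_1)-f(t_0)$ we get $t_1/t_0\to1$ and $f(t_1)/t_1\to0$. Also $f(t)\le f(t_1)+\epsilon|t-t_1|$ for all $t\ge0$. A diagonal sequence with $\epsilon\to0$ and $R_n=e^{-t_1}$ gives (18).

The rescaled functions
$$G_j(X)=\frac{P_jF(R_nX)}{R_n^{j\gamma/2}\,m(R_n)}$$
have norms bounded uniformly in $n$ on bounded sets. We set $G_{-2}=G_{J+2}=0$. Equation (5) becomes
$$MG_j=P_jLG_{j-2}+R_n^\gamma\Big[P_jLG_j+R_n^\gamma P_jLG_{j+2}+\mu G_j+o(1)\Big].\tag{19}$$
The last term is the injection. It is small because Taylor expansion gives $P_jF^{\rm in}=O(|X|^{\max(p,j)})$, while
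$$\max(p,j)>(p+j)\gamma/2\ge\tau_J+j\gamma/2 .\tag{20}$$

Interior estimates on rotation-invariant subsets of $\Omega$ give a subsequence along which $G_j\to Z_j$ locally in $C^1$. The limits satisfy
$$MZ_0=0,\qquad MZ_j=P_jLZ_{j-2},\qquad\|Z_j\|\le|X|^{\tau_J+j\gamma/2}.\tag{21}$$
This is the balance of [3], now as an exact system. It resembles the towers of slow modes of [17], with the shear linking successive levels. By ellipticity the $Z_j$ are analytic. Since (21) is scale invariant, interior estimates also give the derivative bounds of Step 2, with $\lambda=\tau_J+j\gamma/2$.

We must show that the $Z_j$ are not all zero, since the normalization could be carried by nearly coincident points. Put $u_n=\sum_j\|G_j\|^2$ and $\mathcal E_n=\sum_j\int\mathcal D(G_j)(gX)\,dg$. For $X\in\Omega$ with $|X|\le2$, Eqs. (13) and (19) give
$$\tfrac12Mu_n\ge\mathcal E_n-C_1\big(\sqrt{\mathcal E_n}+1\big)\ge-C_2 ,$$
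with constants independent of $n$. For $\ell>0$ define
$$\psi_\ell=\ell^\gamma\sum_{a<b}(1+y_{ab})^{-1},\qquad y_{ab}=(r_{ab}/\ell)^\gamma .$$
On a function of one $y$ we have $\ell^\gamma M=\gamma^2y\,\partial_y^2+3\gamma\,\partial_y$. Therefore $M\psi_\ell\le-\gamma\sum(1+y_{ab})^{-2}$, which is at most $-\gamma/4$ wherever $\min r_{ab}\le\ell$.

Suppose that all the $Z_j$ vanish. Then the supremum $c_n$ of $u_n$ over $\{|X|\le2,\ \min r_{ab}\ge\ell\}$ tends to zero. Choose a smooth $\chi\ge0$ that vanishes for $|X|\le1$ and exceeds every $u_n$ on $|X|=2$. For a large $A$, independent of $n$ and $\ell$, the maximum principle on $\{|X|<2,\ 0<\min r_{ab}<\ell\}$ gives
$$u_n\le c_n+\chi+A\psi_\ell+\epsilon\sum r_{ab}^{-1}\qquad\text{for every }\epsilon>0 .$$
Hence $\limsup_n\sup_{|X|\le1}u_n\le AN\ell^\gamma$. For small $\ell$ this contradicts the normalization $\sup_{|X|\le1}u_n\ge1$.

*Step 4: the chain (21) starts low and never stops.* Let $k$ be the first index with $Z_k\ne0$. Then $Z_k$ is a zero mode. Its norm is bounded on bounded sets and grows at most as $|X|^{\zeta_d^k(p)}$, so Step 1 gives $k\le j_*$.

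Suppose that $Z_j\neq0$ and $Z_{j+2}=0$ for some $j\le J-2$. Let $l\in\{j,j+1\}$ be the highest angular momentum present in $Z_j$. Then (21) gives $\Pi_{l+2}L\,\Pi_lZ_j=0$. By Step 2, $\Pi_lZ_j$ is a nonzero polynomial of degree at most $\tau_J+j\gamma/2$.

Like $F$, this polynomial is odd under each of the $p$ exchanges $\mathbf x_i\leftrightarrow\mathbf x_{p+i}$, so its degree is at least $p$. Its degree is also at least $l\ge j$. This contradicts (20).

Thus $Z_j\ne0$ for all even $j$ with $k\le j\le J$. By (18) this implies $\zeta^j(p)\le\tau_J+j\gamma/2$, and (17) gives the reverse inequality:
$$\zeta^j(p)=\tau_J+j\gamma/2,\qquad k\le j\le J .\tag{22}$$
Taking $j=J$ and comparing with (17) shows that $\zeta^J(p)-J\gamma/2$ does not increase with $J$. Together with (11), this is (A). For $J\ge j_*$ we may also take $j=j_*$, so $\tau_J$ is independent of $J$. This is (B). The zero mode $Z_k$, of degree $\tau_J+k\gamma/2$, gives the first part of (C).

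We now turn to the anomaly. By (A), the anomaly in every sector is at least the isotropic one, so it remains to bound $\zeta^0(p)$. As in the instanton approach [18], we use a rare velocity fluctuation that carries a scalar difference across many scales.

Take $\kappa>0$, and let $t$ be the time since the last renewal. Then $\theta(\mathbf x)$ is the mean of $\vartheta(\mathbf x_t)$ over backward trajectories from $\mathbf x$, at fixed $\mathbf v$ and $\vartheta$ [7,19]. Add to the backward velocity a deterministic divergence-free drift $\mathbf b$ vanishing at the origin. By the Cameron–Martin formula, this multiplies the law of $\mathbf v$ by a density $Y$ with
$$\langle Y^q\rangle=e^{q(q-1)I/2},\qquad I=\tfrac12\int_0^t\|\mathbf b\|_H^2\,dt' .$$

Choose a unit vector $\mathbf e$ with $\langle(\partial_{\mathbf e}\vartheta)^2\rangle>0$, and let $\bar{\mathbf x}$ be the mirror image of $\mathbf x$ in the plane $\mathbf x\cdot\mathbf e=0$. The function
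$$w(\mathbf x)=\big\langle\partial_{\mathbf e}\vartheta(0)\,[\vartheta(\mathbf x)-\vartheta(\bar{\mathbf x})]\big\rangle$$
is odd under this reflection. In some half-ball $|\mathbf x|\le r_0$, $\mathbf x\cdot\mathbf e\ge0$, it is at least a positive multiple of $\mathbf x\cdot\mathbf e$.

The drift has two parts. The first is smooth and compactly supported, and cancels the mean shear in $|\mathbf x|\le r_0$ at a bounded cost. The second is built from a smooth, divergence-free, mirror-symmetric field $\mathbf b_0$. This field is supported in $0<|\mathbf x|<4$ and equals $\mathbf e$ within distance $1/2$ of the segment $[\mathbf e,2\mathbf e]$.

Fix $\beta\in(0,1)$. For small $r$ let $\ell_k=2^kr$, and choose $n$ so that $\ell_n\in[r^\beta,2r^\beta)$. In stage $k=0,\dots,n-1$ apply the drift
$$\eta^{-1}\ell_k^{1-\gamma}\,\mathbf b_0(\mathbf x/\ell_k)$$
for a time $\eta\,\ell_k^\gamma$. The total time is $t=\eta\sum_{k<n}\ell_k^\gamma$, and $I\le C_3n/\eta+O(1)$.

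A trajectory that starts stage $k$ within $\ell_k/4$ of $\ell_k\mathbf e$ ends it within $\ell_{k+1}/4$ of $\ell_{k+1}\mathbf e$, unless its martingale part moves by $\ell_k/4$. For $\kappa\le r^\xi$, the exponential martingale inequality bounds the probability of this failure by $6e^{-c/\eta}$. The constants $c$ and $C_3$ depend only on $\xi$. We take $\eta\in[\eta_0,2\eta_0]$ with $\eta_0=c/(2\ln12p)$, so that each failure probability is at most $1/(2p)$.

The probability of leaving $|\mathbf x|\le r_0$ is at most of order $e^{-\mathrm{const}/t}$, which is smaller than any power of $r$. Up to this error the motion is mirror symmetric. Trajectories from $r\mathbf e$ that touch the plane then contribute zero to the mean of $w(\mathbf x_t)$, and the others contribute nonnegatively. Therefore
$$\big\langle Y\,\partial_{\mathbf e}\vartheta(0)\,[\theta(r\mathbf e)-\theta(-r\mathbf e)]\big\rangle_t\ge\mathrm{const}\;\ell_n\Big(1-\frac1{2p}\Big)^n .$$

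We apply Hölder's inequality, using $\langle Y^{p/(p-1)}\rangle^{p-1}\le e^I$. We then integrate over the ages $t$ corresponding to $\eta\in[\eta_0,2\eta_0]$, which have probability of order $\ell_n^\gamma$. This gives
$$S_p(2r\mathbf e)\ge\mathrm{const}\;\ell_n^{\,p+\gamma}\,2^{-n}e^{-C_3n/\eta_0},$$
uniformly as $\kappa\to0$. Since $n\le\log_2(1/r)$ and $\beta$ is arbitrary,
$$\zeta^0(p)\le1+\frac{C_3}{\eta_0\ln2}\le K\ln p .$$
With (A), this completes (C). Once $p\gamma/2>K\ln p$, dimensional scaling is strictly subleading in every even sector.

It remains to consider phase randomization. In a large box with a continuous spectrum, independent random phases produce a Gaussian field with the original two-point function. We take this as the definition of the randomized field. In a finite box dominated by a few modes, as in [3], it is only an approximation.

By Wick's theorem, the randomized correlation $F^{\rm r}$ is a linear combination of products of $p/2$ factors $S_2(\mathbf x_a-\mathbf x_b)$. Expand each factor into its sectors $l<j$ and a remainder, using (10). A product can reach angular momentum $j$ only if the angular momenta of its factors add up to at least $j$. Hence
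$$\Pi_{\ge j}F^{\rm r}=H_j+O\big(|X|^{\zeta_d^j(p)+\delta}\big),$$
where $H_j$ is homogeneous of degree $\zeta_d^j(p)$. It is the projection $\Pi_j$ of the terms $U_{l_1}\cdots U_{l_{p/2}}$ with $\sum l_i=j$.

To see that $H_j\ne0$, take the increments equal in pairs, with different pairs at distinct points. Give one pair the separation $\mathbf r$, and the others separations of length $\rho\to0$. A small pair contributes $A_0\rho^\gamma+O(\rho^{2\gamma})$ when contracted with itself, and $O(\rho^2)$ otherwise. So
$$H_j=(A_0\rho^\gamma)^{p/2-1}\big[U_j(\mathbf r)+o(1)\big]\not\equiv0 .$$
This completes (D). In this model, the return of dimensional scaling after randomization follows from the second-order exponents alone. Those exponents are unaffected because randomization preserves the two-point function.

In conclusion, for a sheared Kraichnan flow with Kolmogorov scaling, $(p+j)/3$ is a rigorous upper bound and the exact law for even $j\ge p+2$ is $\tau(p)+j/3$. The shear fixes the slope, which rules out saturation in $j$. The intercept comes from a zero mode of an operator that contains neither the shear nor the injection.

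Several questions remain open. We have not computed $\tau(p)$ for $p>2$, nor shown that the same zero mode is selected for every shear and injection. Strict anomaly is proved only for large $p$; at lower orders it follows from (A) whenever the isotropic exponent is anomalous. For $p>2$ and $j>0$ our exponents concern the full increment correlation, and we have not excluded that its leading term vanishes on two-point configurations. Finally, the proofs use the linearity of (1) and do not extend to the Navier–Stokes velocity.
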